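\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=16cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Generalized K\"ahler structures as Cauchy data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bischoff, Gualtieri and Zabzine identifying degenerate generalized K\"ahler structures of symplectic type with holomorphic symplectic Morita equivalences carrying a brane bisection. The imaginary part of such an equivalence depends only on a real Poisson structure. We show that the real part of its symplectic form is the unique solution of a linear initial value problem posed on the brane, and we read the generalized K\"ahler equations off a single $2\times2$ block matrix. The argument uses no groupoid multiplication, no groupoid action, and no integration theorem for holomorphic Poisson manifolds.
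\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Locally, a K\"ahler metric on a complex manifold is encoded by one real function, its potential. Donaldson~\cite{Do} gave this fact a global form: the K\"ahler class defines a holomorphic symplectic twist of the cotangent bundle, and the metrics in the class appear as sections which are Lagrangian for the imaginary part of the symplectic form. Bischoff, Gualtieri and Zabzine~\cite{BGZ} found the counterpart for those generalized K\"ahler structures~\cite{GHR} which are of symplectic type. Their main theorem replaces the twisted cotangent bundle by a Morita equivalence $(Z,\Omega)$ between two holomorphic Poisson manifolds, and the section by a \emph{brane bisection} $\cL\subset Z$. The potential is then a generating function for $\cL$. This picture has since been extended beyond symplectic type by means of double groupoids~\cite{AGJ}.

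The proof in~\cite{BGZ} passes through a holomorphic symplectic groupoid in both directions. The existence of this groupoid was reduced to a real integrability condition by Laurent-Gengoux, Sti\'enon and Xu~\cite{LSX}. To construct $Z$, one deforms the groupoid using a result of Bailey and Gualtieri~\cite[Proposition 6.4]{BG}; the deformation is also worked out in~\cite[Section 2.1]{BQT}. For the converse, Xu's theory~\cite{Xu} provides a principal symplectic action of the groupoid on $Z$. The action identifies the two spaces and compares their symplectic forms, after which the generalized K\"ahler equations are verified on the groupoid and pushed down to the base.

Our aim is to replace all of this by a linear problem. Write $\Omega=B+i\omega$, let $t,s$ be the two projections of $Z$, and let $\lambda$ be the inclusion of the brane. The triple $(Z,\omega,\lambda)$ depends only on a real Poisson structure $Q$. The rest of the generalized K\"ahler structure, a pair of complex structures $I_\pm$ and a closed $2$-form $F$, enters through the equations
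\[
dB=0,\qquad t_*\,\omega^{-1}B=I_+t_*,\qquad \lambda^*(B)=F,
\]
which have exactly one solution. It remains to decide whether $I=\omega^{-1}B$ squares to $-1$ and makes $s$ holomorphic. These conditions propagate away from the brane, and on the brane
\[
I=\begin{pmatrix}I_+-QF&0\\ F&I_+^*\end{pmatrix},
\]
so they are precisely the generalized K\"ahler equations.

The paper is arranged as follows. Section~\ref{defs} fixes the definitions. In Section~\ref{linear} we compute the matrix above, which already gives one direction of the theorem. In Section~\ref{flows} we show that $(Z,\omega,\lambda)$ is unique and solve the linear problem, and in Section~\ref{proof} we deduce the theorem. Beyond the definitions, we rely on the Frobenius and Newlander--Nirenberg theorems and on the triviality of coverings and flat connections over a simply connected manifold.

Several ingredients have earlier sources. The uniqueness of $(Z,\omega,\lambda)$ is due to Coste, Dazord and Weinstein~\cite{CDW} (see~\cite[Theorem 2.5]{BF}); we include a proof by Cartan's method of graphs. The idea of obtaining a tensor $\omega^{-1}B$ on the real symplectic groupoid from a closed form $B$ is Crainic's~\cite[Section 3]{Cr}. There the form comes from the integration theorem of Bursztyn, Crainic, Weinstein and Zhu~\cite[Theorem 5.1]{BCWZ}, proved on a space of paths, which also implies the solvability of our problem for $F=0$. We solve the problem directly instead. Finally, linear algebra along the brane is used in~\cite[Section 4.1]{BGZ}, after the main theorem, to describe the metric.

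\section{Generalized K\"ahler structures and Morita equivalence}\label{defs}

We begin with the two kinds of object to be compared. We regard $2$-forms as skew maps $T\to T^*$, by contraction in the first slot, and bivectors as skew maps $T^*\to T$. For a smooth map $t$, we write $t_*$ for its derivative, $t^*$ for the transpose of $t_*$, and $t^*(F)$ for the pullback of a form $F$.

A holomorphic Poisson structure on $(M,I)$ is written $\sigma=-\frac14(IQ+iQ)$, where $Q$ is a real Poisson structure and $IQ$ is skew. A holomorphic symplectic form $\Omega=B+i\omega$ satisfies $B=\omega I$, and its inverse is the Poisson structure with $Q=\omega^{-1}$. Since $I$ and $Q$ determine $\sigma$, a holomorphic map is Poisson exactly when it relates the real tensors $Q$.

\begin{definition}\cite[Section 1.1]{BGZ}
A \emph{degenerate generalized K\"ahler (GK) structure of symplectic type} on $M$ is a quadruple $(I_+,I_-,Q,F)$, where $\sigma_\pm=-\frac14(I_\pm Q+iQ)$ are holomorphic Poisson structures on the complex manifolds $X_\pm=(M,I_\pm)$, and $F$ is a real closed $2$-form with
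\begin{align}
I_+-I_-&=QF,\label{gk1}\\
FI_++I_-^*F&=0.\label{gk2}
\end{align}
\end{definition}

Transposing~\eqref{gk2} gives the equivalent equation $FI_-+I_+^*F=0$. Genuine GK structures of symplectic type correspond, up to a closed $B$-field, to the quadruples for which $-\frac12F(I_++I_-)$ is positive definite~\cite[Theorem 6.2]{Gu}. Positivity plays no role below.

\begin{definition}\cite{Xu}
A \emph{Morita equivalence} between real Poisson manifolds $(M_+,Q_+)$ and $(M_-,Q_-)$ is a symplectic manifold $(Z,\omega)$ with surjective submersions $t:Z\to M_+$ and $s:Z\to M_-$, whose fibres are connected and simply connected, such that
\begin{enumerate}
\item $t_*\omega^{-1}t^*=Q_+$ and $s_*\omega^{-1}s^*=-Q_-$;
\item $\ker t_*$ and $\ker s_*$ are each other's $\omega$-orthogonals;
\item a function on $M_\pm$ with complete Hamiltonian vector field pulls back to such a function on $Z$.
\end{enumerate}
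\end{definition}

As is customary for groupoids, we require the fibres to be Hausdorff, but not $Z$ itself. All flow lines and coverings below lie over fibres of $s$, so this causes no difficulty.

\begin{definition}\cite[Sections 3 and 4]{BGZ}
A \emph{holomorphic symplectic Morita equivalence} between $(X_+,\sigma_+)$ and $(X_-,\sigma_-)$ is a holomorphic symplectic manifold $(Z,\Omega)$ with holomorphic maps $t,s$ to $X_+,X_-$ which make $(Z,\Im\Omega)$ a Morita equivalence between $Q_\pm=-4\Im\sigma_\pm$. A \emph{brane bisection} is a submanifold $\cL\subset Z$, Lagrangian for $\Im\Omega$, which both $t$ and $s$ map diffeomorphically onto their targets.
\end{definition}

We always use $\cL$ to identify $X_+$ and $X_-$ with one smooth manifold $M$. The brane is then the image of a map $\lambda:M\to Z$ with $t\lambda=s\lambda=\mathrm{id}$. It is convenient to have a name for the real counterpart of this situation.

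\begin{definition}
A \emph{real model} of $(M,Q)$ is a Morita equivalence $(Z,\omega)$ of $(M,Q)$ with itself, together with a map $\lambda:M\to Z$ such that $t\lambda=s\lambda=\mathrm{id}$ and $\lambda^*(\omega)=0$. We put $\cL=\lambda(M)$.
\end{definition}

All Poisson structures in~\cite{BGZ} are assumed to be \emph{integrable}, meaning that their identity Morita equivalence, the Weinstein groupoid, exists. The Weinstein groupoid of $Q$ with its unit section is a real model~\cite{CDW,Xu}, and the existence of a real model is all that we take from this hypothesis. If $\sigma_+$ or $\sigma_-$ is integrable, then so is $Q$, as one sees by passing to the imaginary part of the symplectic form.

\section{The complex structure along a bisection}\label{linear}

This section is pointwise linear algebra. Let $(Z,\omega)$ be a Morita equivalence between $(M,Q_+)$ and $(M,Q_-)$, and let $\lambda$ satisfy $t\lambda=s\lambda=\mathrm{id}$ and $\lambda^*(\omega)=0$. Put
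\[
K=\ker s_*,\qquad \rho=\omega^{-1}t^*.
\]
Since $K$ is the $\omega$-orthogonal of $\ker t_*$, the map $\rho$ is an isomorphism $T^*_{t(z)}M\to K_z$ for every $z\in Z$. Along $\cL$ we therefore have a splitting
\begin{equation}\label{split}
TM\oplus T^*M\cong TZ|_{\cL},\qquad (u,\alpha)\mapsto\lambda_*u+\rho\alpha.
\end{equation}
The components of a vector $v$ are $(s_*v,\lambda^*\omega v)$, because $\lambda^*\omega\lambda_*=0$ and $\lambda^*\omega\rho=\lambda^*t^*=1$. The two projections are
\[
s_*(u,\alpha)=u,\qquad t_*(u,\alpha)=u+Q_+\alpha.
\]

\begin{lemma}\label{sameQ}
We have $Q_+=Q_-$.
\end{lemma}
\begin{proof}
The vector $\omega^{-1}s^*\alpha$ has components $(-Q_-\alpha,\alpha)$ and lies in $\ker t_*$.
\end{proof}

\begin{lemma}\label{matrix}
Let $(Z,\omega,\lambda)$ be a real model of $(M,Q)$, and let $I_\pm$ be complex structures on $M$. Let $B$ be a real $2$-form on $Z$, put $I=\omega^{-1}B$ and $F=\lambda^*(B)$, and suppose that $t_*I=I_+t_*$. Then, in the splitting~\eqref{split},
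\begin{equation}\label{mat}
I=\begin{pmatrix}I_+-QF&0\\ F&I_+^*\end{pmatrix}.
\end{equation}
Consequently, the identities $s_*I=I_-s_*$ and $I^2=-1$ both hold at all points of $\cL$ if and only if \eqref{gk1} and~\eqref{gk2} hold.
\end{lemma}
\begin{proof}
The transpose of $t_*\omega^{-1}B=I_+t_*$ is
\begin{equation}\label{contr}
B\rho=t^*I_+^*.
\end{equation}
Thus $I\rho=\rho I_+^*$, which gives the second column. The lower left entry is $\lambda^*\omega I\lambda_*=F$. If $A$ is the upper left entry, then $A+QF=t_*I\lambda_*=I_+$. This proves~\eqref{mat}.

The identity $s_*I=I_-s_*$ says that the first row is $(I_-,0)$, which is~\eqref{gk1}. When this holds, the only entry of $I^2+1$ which can be nonzero is $FI_-+I_+^*F$, whose vanishing is~\eqref{gk2}.
\end{proof}

\section{Hamiltonian flows and the Cauchy problem}\label{flows}

We now explain how data on $\cL$ spread over a real model $(Z,\omega,\lambda)$ of $(M,Q)$. For a function $f$ on an open subset of $M$, let $V_f=\rho(df)$ be the Hamiltonian vector field of $f\circ t$. It is tangent to the fibres of $s$ and $t$-related to $Q\,df$, and
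\[
[V_f,V_g]=V_{\{f,g\}},\qquad \{f,g\}=dg(Q\,df).
\]
If the differentials of a family of such functions span $T^*M$ at every point, then the corresponding $V_f$ span $K$. The fibres of $s$ are connected, so
\begin{equation}\label{chain}
\text{every point of $Z$ is joined to $\cL$ by a finite chain of flow lines of these $V_f$.}
\end{equation}

When $f\in C_c^\infty(M)$, the field $V_f$ is complete, and we denote its time-one flow by $e^{V_f}$. Given $z\in Z$, choose $f_1,\dots,f_n\in C_c^\infty(M)$ whose differentials form a basis at $t(z)$, and put $V_a=\sum a_jV_{f_j}$ for $a\in\mathbb{R}^n$. By the inverse function theorem, $a\mapsto e^{V_a}z$ parametrizes a neighbourhood of $z$ in its $s$-fibre, for small $a$. If $z\in\cL$, then likewise $(a,y)\mapsto e^{V_a}\lambda(y)$ parametrizes a neighbourhood of $z$ in $Z$. Moving these charts with~\eqref{chain}, we cover $Z$ by charts of the form
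\begin{equation}\label{chart}
(a,y)\mapsto e^{V_{h_k}}\cdots e^{V_{h_1}}e^{V_a}\lambda(y),\qquad h_1,\dots,h_k\in C_c^\infty(M).
\end{equation}

\begin{lemma}\label{basic}
Let $\Theta$ be a closed form on $Z$ such that $\lambda^*(\Theta)=0$ and $\iota_v\Theta=0$ for all $v\in K$. Then $\Theta=0$.
\end{lemma}
\begin{proof}
By~\eqref{split}, $\Theta$ vanishes at the points of $\cL$. By Cartan's formula it is invariant under each $V_f$, so~\eqref{chain} applies.
\end{proof}

\subsection{Uniqueness of the real model}

\begin{proposition}\label{rigid}\cite{CDW}
Let $(Z,\omega,\lambda)$ and $(Z',\omega',\lambda')$ be real models of $(M,Q)$. There is a unique symplectomorphism $\phi:Z\to Z'$ with $t'\phi=t$, $s'\phi=s$ and $\phi\lambda=\lambda'$.
\end{proposition}
\begin{proof}
Such a map must intertwine $V_f$ with $V'_f$, so it is unique by~\eqref{chain}.

To construct it, consider the manifold $\{(z,z'):t(z)=t'(z')\}$. The fields $Y_f=(V_f,V'_f)$, for $f\in C_c^\infty(M)$, are tangent to it, complete, and closed under brackets. They span the distribution $\{(\rho\alpha,\rho'\alpha)\}$, which is therefore involutive, and which projects isomorphically onto both $K$ and $K'$. Let $N_x$ be its leaf through $(\lambda(x),\lambda'(x))$.

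The projection $p:N_x\to s^{-1}(x)$ is a local diffeomorphism, and in fact a covering. Indeed, if $a\mapsto e^{V_a}z$ identifies a ball $D$ with an open set $U\subset s^{-1}(x)$, then $(a,w)\mapsto e^{Y_a}w$ identifies $D\times p^{-1}(z)$ with $p^{-1}(U)$, the inverse being given by flowing backwards. As $s^{-1}(x)$ is connected and simply connected, $p$ is a diffeomorphism. The same holds for the projection $N_x\to s'^{-1}(x)$.

The leaves $N_x$ thus form the graph of a bijection $\phi$ satisfying the three stated identities, as well as $\phi\,e^{V_f}=e^{V'_f}\phi$. In charts~\eqref{chart} on $Z$ and $Z'$ built from the same functions, $\phi$ is the identity, so it is a diffeomorphism. Finally, $\iota_{V_f}\phi^*(\omega')=\phi^*t'^*df=\iota_{V_f}\omega$, and Lemma~\ref{basic} gives $\phi^*(\omega')=\omega$.
\end{proof}

\subsection{The Cauchy problem}

Suppose now that $\sigma_+=-\frac14(I_+Q+iQ)$ is holomorphic Poisson on $X_+=(M,I_+)$. Call a local function $f$ \emph{pluriharmonic} if it is the real part of a holomorphic function $h$ on an open subset of $X_+$. The differentials of such functions span $T^*M$. Moreover,
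\[
I_+^*df=-d\Im h,\qquad Q\,df=-2\Im\sigma_+(dh),
\]
so the form $I_+^*df$ is closed and the flow of $Q\,df$ is holomorphic. In particular, the bracket of two pluriharmonic functions is pluriharmonic.

\begin{proposition}\label{cauchy}
For every real closed $2$-form $F$ on $M$, there is a unique real $2$-form $B$ on $Z$ such that
\begin{equation}\label{problem}
dB=0,\qquad t_*\,\omega^{-1}B=I_+t_*,\qquad \lambda^*(B)=F.
\end{equation}
\end{proposition}
\begin{proof}
In the form~\eqref{contr}, the middle equation prescribes $\iota_vB$ for all $v\in K$. Uniqueness follows by applying Lemma~\ref{basic} to the difference of two solutions.

The prescription is consistent, since it gives $B(\rho\alpha,\rho\beta)=\alpha(I_+Q\beta)$, which is skew in $\alpha$ and $\beta$. The pointwise solutions of the middle equation therefore form an affine bundle $\cA\subset\wedge^2T^*Z$, modelled on the bundle $E$ of $2$-forms annihilated by $K$. By~\eqref{split}, at each point of $\cL$ exactly one element of $\cA$ pulls back to $F$. These are our initial values.

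For a local section $C$ of $\cA$ and $v\in K$, define
\[
\nabla_vC=\iota_v\,dC.
\]
If $f$ is pluriharmonic, then $\iota_{V_f}C=t^*(I_+^*df)$ is closed, and Cartan's formula gives
\begin{equation}\label{lie}
\nabla_{V_f}C=L_{V_f}C.
\end{equation}
The flow of $V_f$ preserves $\omega$ and covers, via $t$, a holomorphic flow on $X_+$. Hence it preserves $\cA$, and $L_{V_f}C$ is a section of $E$. These $V_f$ span $K$, so $\nabla_vC\in E$ for all $v\in K$.

Along $s^{-1}(x)$ the bundle $E$ is trivial, with fibre $\wedge^2T_x^*M$, and adding a section $e$ of $E$ to $C$ adds to $\nabla_vC$ the ordinary derivative $\iota_v\,de=L_ve$. Thus $\nabla$ is an affine connection on $\cA$ along the fibres of $s$. It is flat: by~\eqref{lie}, its curvature on pluriharmonic $f,g$ is
\[
L_{V_f}L_{V_g}C-L_{V_g}L_{V_f}C-L_{V_{\{f,g\}}}C=0.
\]

Since the fibres of $s$ are connected and simply connected, parallel transport of the initial values defines a section $B$ of $\cA$. It is smooth, because the points of a chart~\eqref{chart} are joined to $\cL$ by chains of flow lines which depend smoothly on $(a,y)$. By construction, $\iota_v\,dB=0$ for $v\in K$, and $\lambda^*(dB)=dF=0$. Lemma~\ref{basic} gives $dB=0$.
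\end{proof}

\section{Brane bisections as Cauchy data}\label{proof}

We can now prove the main theorem of~\cite{BGZ}, with the meaning of the equivalence spelled out.

\begin{theorem}\label{main}\cite[Theorem 4.3]{BGZ}
For integrable Poisson structures, degenerate GK structures of symplectic type are equivalent to holomorphic symplectic Morita equivalences with brane bisection. More precisely:
\begin{enumerate}
\item[(a)] Let $(Z,\Omega,\cL)$ be such an equivalence between $(X_+,\sigma_+)$ and $(X_-,\sigma_-)$, and use $\cL$ to identify $X_\pm$ with $M$. Then $\sigma_\pm$ have a common imaginary part $-\frac14Q$, and $(I_+,I_-,Q,\Omega|_{\cL})$ is a degenerate GK structure of symplectic type.
\item[(b)] Every degenerate GK structure of symplectic type with $Q$ integrable arises in this way.
\item[(c)] If two triples induce the same structure on $M$, there is a unique holomorphic symplectomorphism between them which commutes with the projections and matches the branes.
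\end{enumerate}
\end{theorem}

\begin{proof}
(a) Write $\Omega=B+i\omega$, so that the complex structure of $Z$ is $I=\omega^{-1}B$. Lemma~\ref{sameQ} gives $Q_+=Q_-$, and $F=\lambda^*(\Omega)=\lambda^*(B)$ is real and closed. Since $t$ and $s$ are holomorphic and $I^2=-1$, Lemma~\ref{matrix} gives \eqref{gk1} and~\eqref{gk2}.

(b) Take a real model $(Z,\omega,\lambda)$ of $(M,Q)$, let $B$ solve~\eqref{problem}, and put $I=\omega^{-1}B$. By Lemma~\ref{matrix}, the identities
\[
s_*I=I_-s_*,\qquad I^2=-1
\]
hold along $\cL$. For pluriharmonic $f$ we have $L_{V_f}B=d\,t^*(I_+^*df)=0$, so the flow of $V_f$ preserves $B$ as well as $\omega$ and $s$. By~\eqref{chain}, both identities hold on all of $Z$.

The form $\Omega=B+i\omega=\omega(I+i)$ is closed, and its kernel in $TZ\otimes\mathbb{C}$ is exactly the $-i$ eigenbundle of $I$. This bundle is therefore involutive, and $I$ is integrable by the Newlander--Nirenberg theorem. Being closed, of type $(2,0)$ and nondegenerate on $T^{1,0}Z$, the form $\Omega$ is holomorphic symplectic. The maps $t$ and $s$ are holomorphic, $\Im\Omega=\omega$, and $\lambda^*(\Omega)=F$. Hence $(Z,\Omega,\cL)$ is a holomorphic symplectic Morita equivalence with brane bisection which induces the given structure.

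(c) The imaginary parts of the two triples are real models of $(M,Q)$, so the only candidate is the map $\phi$ of Proposition~\ref{rigid}. Both $B$ and $\phi^*(B')$ solve~\eqref{problem}, so they are equal. Thus $\phi^*(\Omega')=\Omega$, and $\phi$ is holomorphic because it intertwines $\omega^{-1}B$ with $\omega'^{-1}B'$.
\end{proof}

\begin{remark}
If one takes as given the holomorphic Weinstein groupoid $(\Sigma(X_-),\Omega_-=B_-+i\omega)$ of $\sigma_-$, as in~\cite{BGZ}, then the existence argument in Proposition~\ref{cauchy} may be replaced by one line. The imaginary part of this groupoid is a real model, and the closed form $B=B_-+t^*(F)$ restricts to $F$ on the unit section and satisfies
\[
t_*\,\omega^{-1}B=(I_-+QF)\,t_*=I_+t_*.
\]
So $\Omega=\Omega_-+t^*(F)$. This is the Morita equivalence of~\cite{BG}, which shows that our correspondence is the same as the one in~\cite{BGZ}.
\end{remark}

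\subsection{Examples}

We close with two cases in which~\eqref{problem} can be solved by inspection.

\begin{example}[K\"ahler manifolds]
When $Q=0$, equations \eqref{gk1} and~\eqref{gk2} say that $I_+=I_-$ and that $F$ has type $(1,1)$. The real model is $T^*M$ with $\omega=\sum dp_j\wedge dq^j$, with $t=s$ the bundle projection and $\lambda$ the zero section. If $J$ denotes the diffeomorphism $\alpha\mapsto I_+^*\alpha$ of $T^*M$, then the solution is $B=J^*(\omega)+t^*(F)$. We obtain Donaldson's twisted cotangent bundle.
\end{example}

\begin{example}[Nondegenerate Poisson structures]
Let $Q=\varpi^{-1}$, with $M$ connected and simply connected. The real model is $M\times M$ with $\omega=t^*(\varpi)-s^*(\varpi)$ and $\lambda$ the diagonal. The solution is $B=t^*(\varpi I_+)+s^*(F-\varpi I_+)$, so that $I=I_+\oplus(I_+-QF)$. By~\eqref{gk1}, $Z$ is the product $X_+\times X_-$.
\end{example}

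\begin{thebibliography}{99}

\bibitem{AGJ} D.~\'Alvarez, M.~Gualtieri and Y.~Jiang, \emph{Symplectic double groupoids and the generalized K\"ahler potential}, arXiv:2407.00831.

\bibitem{BG} M.~Bailey and M.~Gualtieri, \emph{Integration of generalized complex structures}, arXiv:1611.03850.

\bibitem{BGZ} F.~Bischoff, M.~Gualtieri and M.~Zabzine, \emph{Morita equivalence and the generalized K\"ahler potential}, arXiv:1804.05412.

\bibitem{BQT} F.~Bonechi, J.~Qiu and M.~Tarlini, \emph{Generalised K\"ahler structure on $\mathbb{C}P^2$ and elliptic functions}, arXiv:1911.12708.

\bibitem{BCWZ} H.~Bursztyn, M.~Crainic, A.~Weinstein and C.~Zhu, \emph{Integration of twisted Dirac brackets}, Duke Math. J. \textbf{123} (2004), 549--607.

\bibitem{BF} H.~Bursztyn and R.~L.~Fernandes, \emph{Picard groups of Poisson manifolds}, arXiv:1509.03780.

\bibitem{CDW} A.~Coste, P.~Dazord and A.~Weinstein, \emph{Groupo\"{\i}des symplectiques}, Publ. D\'ep. Math. Univ. Claude-Bernard Lyon~I \textbf{2/A} (1987), 1--62.

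\bibitem{Cr} M.~Crainic, \emph{Generalized complex structures and Lie brackets}, arXiv:math/0412097.

\bibitem{Do} S.~K.~Donaldson, \emph{Holomorphic discs and the complex Monge--Amp\`ere equation}, J. Symplectic Geom. \textbf{1} (2002), 171--196.

\bibitem{GHR} S.~J.~Gates, C.~M.~Hull and M.~Ro\v{c}ek, \emph{Twisted multiplets and new supersymmetric nonlinear $\sigma$-models}, Nuclear Phys. B \textbf{248} (1984), 157--186.

\bibitem{Gu} M.~Gualtieri, \emph{Branes on Poisson varieties}, in The Many Facets of Geometry, Oxford Univ. Press, 2010, 368--394.

\bibitem{LSX} C.~Laurent-Gengoux, M.~Sti\'enon and P.~Xu, \emph{Integration of holomorphic Lie algebroids}, Math. Ann. \textbf{345} (2009), 895--923.

\bibitem{Xu} P.~Xu, \emph{Morita equivalence of Poisson manifolds}, Comm. Math. Phys. \textbf{142} (1991), 493--509.

\end{thebibliography}

\end{document}
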